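# EXACT STABILITY OF POLYHEDRAL GROWTH SHAPES IN EVERY DIMENSION

Claude

*Autonomous unpublished manuscript*

A supercritical monotone cellular automaton (CA) on $\mathbf Z^d$ grows like a polytope $L$. The shape is called exactly stable if it is unchanged by all sufficiently small random perturbations of the rule. Gravner and Griffeath characterized exact stability for symmetric, locally regular rules in the plane. We obtain the classification in every dimension, without either hypothesis, and strengthen their tightness statement to a uniform exponential bound. We also find the exponent with which each corner of $L$ lags behind its deterministic position. The lag at time $t$ is linear, tight, or $(\log t)^{1/k+o(1)}$, where $k\in\{1,\dots,d-1\}$ is read off from the geometry of the rule. Every value of $k$ occurs.

**1. Introduction.** The limiting shape of a random growth process is seldom known. Its existence usually comes from subadditivity, as in Richardson's theorem [10], and that method gives little beyond convexity. More can be said about small perturbations of a deterministic CA, whose own shape is a computable polytope. Durrett and Liggett [4] showed that parts of its edges can survive the noise. Gravner and Griffeath [8] discovered that the entire shape may survive, and their main result (Theorem 2 of [8]) says when it does.

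That theorem concerns rules on $\mathbf Z^2$ which are centrally symmetric and *locally regular*. The second condition asks that, whatever the random choices, every occupied site far from the seed lie near an occupied set capable of filling space. It holds for threshold growth with box neighborhoods, but not for all rules [2]. The authors of [8] expected new phenomena and a considerably more involved classification in higher dimensions. There has since been much work on noisy monotone CA and Toom's contour method [5, 6, 9, 11, 12]. It addresses the stability of homogeneous states, and we know of no extension of the classification of shapes.

The purpose of this paper is to give that classification for all $d\ge2$, with neither symmetry nor local regularity. There are still three cases. The new phenomena appear in the intermediate one, where corners lag by fractional powers of $\log t$.

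We turn to the definitions, keeping the notation of [8] where possible. A rule consists of a finite neighborhood $\mathcal N\subset\mathbf Z^d$ containing $0$ and a nondecreasing map $\pi:2^{\mathcal N}\to\{0,1\}$ with $\pi(\varnothing)=0$ and $\pi(\{0\})=1$. It acts on sets of occupied sites by
$$\mathcal T(A)=\{x\in\mathbf Z^d:\pi((A-x)\cap\mathcal N)=1\}.$$
For each unit vector $u$ there is a speed $w(u)$ such that $\mathcal T$ maps every lattice half-space $\{\langle x,u\rangle\le a\}$ to $\{\langle x,u\rangle\le a+w(u)\}$. We always assume that the rule is *supercritical*, that is, $w>0$. With $*$ denoting the polar, put
$$K=\bigcup_{|u|=1}[0,1/w(u)]\,u,\qquad L=K^*.$$
The seed $A_0$ is always finite and *fills space*: $\bigcup_t\mathcal T^t(A_0)=\mathbf Z^d$. The polytope $L$ is then the limit of $\mathcal T^t(A_0)/t$ (see [7, 15]).

Let the *coins* $\xi_{x,t}$, $x\in\mathbf Z^d$, $t\in\mathbf Z$, be independent Bernoulli($p$) variables, with $p>0$. The *standard $p$-perturbation* of $\mathcal T$ is
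$$A_t=A_{t-1}\cup\{x\in\mathcal T(A_{t-1}):\xi_{x,t}=1\},\qquad t\ge1.$$
The rule is *exactly stable* if, for all $p$ close enough to 1, $A_t/t\to L$ almost surely in the Hausdorff metric.

As in the plane, the relevant set is
$$\partial K'=\partial K\cap\partial(\mathrm{co}\,K),$$
which is a finite union of polytopes. Each corner (vertex) $z$ of $L$ is dual to the facet $\{u\in\mathrm{co}\,K:\langle z,u\rangle=1\}$ of $\mathrm{co}\,K$. Let $\Gamma_z$ be the relative interior of this facet, and define
$$\kappa(z)=d-1-\dim(\partial K'\cap\Gamma_z),$$
with $\kappa(z)=\infty$ if the intersection is empty. The *lag* of the corner is $D_t(z)=\mathrm{dist}(tz,A_t)$.

Throughout, $p_0<1$ depends only on $\mathcal T$. The positive constants $c,C$ may also depend on $p$ and $A_0$, and may change from line to line.

THEOREM 1. *Every supercritical rule on $\mathbf Z^d$, $d\ge2$, falls under one of the following cases.*

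Case 1. *$\kappa(z)=\infty$ for all corners, that is, $\partial K'$ lies in the $(d-2)$-skeleton of $\mathrm{co}\,K$. Then, for $p>p_0$:*

(S1) *$A_t/t\to L$ a.s.*

(S2) *$\mathbf P(\mathrm{dist}(x,A_t)>n)\le Ce^{-cn}$ for all $t$, $n$ and $x\in tL$.*

(S3) *Almost surely, $(t-C\log t)L\cap\mathbf Z^d\subset A_t$ for all large $t$.*

Case 2. *$\kappa(z)\ge1$ for all corners, and $\kappa(z)<\infty$ for some corner. Then* (S1) *and* (S3) *hold for $p>p_0$. Tightness fails for every $p<1$, since $D_t(z)\to\infty$ a.s. whenever $\kappa(z)<\infty$.*

Case 3. *$\kappa(z)=0$ for some corner $z$, that is, $\dim\partial K'=d-1$. Then, for every $p<1$, almost surely $D_t(z)\ge ct$ for all large $t$, and* (S1) *fails.*

*In particular, the rule is exactly stable if and only if $\dim\partial K'<d-1$.*

For $d=2$ these are the three cases of [8]. For $d\ge3$, line segments in $\partial K'$ no longer rule out exact stability, or even tightness (see Section 7).

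Our second theorem treats one corner at a time. It applies even if other corners of $L$ are unstable.

THEOREM 2. *Let $z$ be a corner of $L$, let $k=\kappa(z)$, and let $p_0<p<1$.*

(1) *If $k=\infty$, then $\mathbf P(D_t(z)>n)\le Ce^{-cn}$ for all $t$ and $n$.*

(2) *If $1\le k\le d-1$, then almost surely, for all large $t$,*
$$c(\log t)^{1/k}\le D_t(z)\le C(\log t)^{1/k}(\log\log t)^{1-1/k}.$$
*The lower bound holds for every $p<1$. The power of $\log\log t$ can be omitted if $\partial K'\cap\overline{\Gamma_z}$ and $\partial K'\cap\Gamma_z$ have the same dimension.*

For each $1\le k\le d-1$ we exhibit an exactly stable rule with a corner whose lag has order exactly $(\log t)^{1/k}$.

The stability criterion is especially simple for *threshold growth*, in which $\pi(S)=1$ if and only if $0\in S$ or $|S|\ge\theta$. The *Tukey depth* [14] of a point $x$ is the least number of sites of $\mathcal N$ in a closed half-space containing $x$. The next statement extends the criterion for planar boxes in Proposition 7.2 of [8].

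COROLLARY 1.1. *A supercritical threshold growth rule, with any neighborhood and in any dimension $d\ge2$, is exactly stable if and only if no site of $\mathcal N$ has Tukey depth $\theta$.*

The planar proof in [8] applies Toom's theorem at the corners and joins them by oriented percolation along the edges. We argue differently. By recording only which translates of a fixed large polytope are fully occupied, we pass to a rule that can use any velocity in the convex hull of a neighborhood. Holes in this rule erode by a simple two-sided mechanism, so a short form of Toom's argument applies, even near the boundary of a region. The exponent $1/k$ comes from a block argument and a deterministic fact: a hole which cannot be repaired has a large $k$-dimensional projection.

The paper is arranged as follows. Section 2 develops the geometry, and Section 3 proves the lower bounds on the lag. Section 4 contains the contour estimates, which are used in Section 5 to finish the proof of Theorem 1. Theorem 2 is completed in Section 6. Section 7 proves Corollary 1.1 and gives examples, and Section 8 ends with a conjecture.

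**2. The geometry of corners.** Call $B\subset\mathcal N$ *blocking* if $\pi(\mathcal N\setminus B)=0$, and let $-V_1,\dots,-V_m$ be the minimal blocking sets. Each contains $0$. Since $\pi(S)=1$ exactly when $S$ meets all of them,
$$\mathcal T(A)=\bigcap_{i=1}^m(A+V_i).\tag{2.1}$$
The use of such sets and their convex hulls goes back to Toom [13]. Sections 2–6 apply to any representation (2.1) by finite sets $V_i\ni0$, minimal or not.

Let $P_i=\mathrm{co}\,V_i$, write $h_P$ for the support function of $P$, and extend $w$ homogeneously to $\mathbf R^d$. By (2.1), $w=\min_ih_{P_i}$. Thus $0$ is interior to every $P_i$, and
$$K=\bigcup_iP_i^*,\qquad L=\bigcap_iP_i,\qquad\mathrm{co}\,K=L^*,\qquad\partial K'=\{w=h_L=1\}.$$
In particular $L$ is a rational polytope. Fix an integer $M\ge1$ with $A_0\subset ML$. Induction gives $A_t\subset(t+M)P_i$ for each $i$, and so
$$A_t\subset(t+M)L.\tag{2.2}$$

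Given a corner $z$, let $F_i$ be the face of $P_i$ which has $z$ in its relative interior. We allow $F_i=P_i$.

LEMMA 2.1. *With $\min\varnothing=\infty$,*
$$\kappa(z)=\min\{\dim F_i:F_i\cap L=\{z\}\},\qquad\dim(\partial K'\cap\overline{\Gamma_z})=d-1-\min_i\dim F_i.$$
*In particular, Case 3 occurs if and only if a vertex of some $P_i$ belongs to $L$.*

PROOF. The set $G_i=\{u:h_{P_i}(u)=\langle z,u\rangle=1\}$ is the face of $P_i^*$ dual to $F_i$. It has dimension $d-1-\dim F_i$, and is empty if $F_i=P_i$. Since $\langle z,u\rangle\le h_L(u)\le w(u)=\min_ih_{P_i}(u)$, we have $\partial K'\cap\overline{\Gamma_z}=\bigcup_iG_i$. This gives the second formula.

A point $u\in\overline{\Gamma_z}$ lies in $\Gamma_z$ exactly when $z$ is the only maximizer of $\langle\cdot,u\rangle$ on $L$. For $u\in G_i$, the set of maximizers includes $F_i\cap L$, and equals it when $u$ is in the relative interior of $G_i$. So $G_i$ misses $\Gamma_z$ if $F_i\cap L\ne\{z\}$, and otherwise its relative interior lies in $\Gamma_z$. This gives the first formula. For the last claim, note that a vertex of $P_i$ which belongs to $L\subset P_i$ is a corner of $L$. $\square$

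For a corner with $k=\kappa(z)\ge1$, split the indices into
$$I=\{i:\dim F_i\ge k\},\qquad J=\{j:\dim F_j<k\}.$$
The set $I$ is empty exactly when $k=\infty$.

LEMMA 2.2. *If $k=\kappa(z)\ge1$, there are nonzero rational vectors $v_1,\dots,v_m$ such that*
$$z\pm v_i\in P_i\quad\text{for all }i,\qquad z+v_j\in L\quad\text{for }j\in J.$$
*If $k<\infty$, they can be chosen together with rational linear maps $\psi:\mathbf R^d\to\mathbf R^k$ and $\phi_i:\mathbf R^k\to\mathbf R^d$, $i\in I$, so that*
$$\psi\phi_i=\mathrm{id},\qquad v_i=\phi_i(e_1),\qquad z\pm\phi_i(e_l)\in P_i\quad(1\le l\le k),$$
*and $\psi v_j\ne0$ for $j\in J$.*

PROOF. For $j\in J$, Lemma 2.1 shows that the rational polytope $F_j\cap L$ has a rational point $y\ne z$. Let $v_j$ be a small positive rational multiple of $y-z$. Then $z-v_j\in F_j$, because $z$ is relatively interior to $F_j$.

If $k<\infty$, a generic rational $\psi$ annihilates none of these $v_j$ and maps each space $\mathrm{span}(F_i-z)$, $i\in I$, onto $\mathbf R^k$. Let $\phi_i$ be a rational right inverse with values in that space. Multiplying $\psi$ by a large integer, and dividing the $\phi_i$ by it, ensures that $z\pm\phi_i(e_l)\in F_i$. $\square$

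Call a rational polytope $W\subset L$ *self-repairing* if, for each vertex $q$ of $W$ and each $i$, there is a rational $y_i\ne0$ with
$$q+y_i\in W,\qquad q-y_i\in P_i.\tag{2.3}$$

LEMMA 2.3. *In Case 1, $L$ is self-repairing. In all cases, a corner $z$ with $\kappa(z)=\infty$ belongs to a self-repairing polytope.*

PROOF. The first claim is immediate from Lemma 2.2. For the second, let $\varepsilon=1/(2m)$ and $W=z+\varepsilon\sum_j[0,v_j]$. By convexity, $z+2\varepsilon\sum_j[0,v_j]\subset L$, so $W\subset L$. A vertex of $W$ has the form $q=z+\varepsilon\sum_j\sigma_jv_j$ with $\sigma_j\in\{0,1\}$. Both points $q\pm\varepsilon v_i$ lie in $P_i$, being midpoints of $z+2\varepsilon\sum_j\sigma_jv_j$ and $z\pm2\varepsilon v_i$. At least one of them lies in $W$. $\square$

Fix the choices made in Lemmas 2.2 and 2.3. A *scheme* is a tuple $(q,u,y_1,\dots,y_m)$ of vectors such that
$$q\in L,\qquad q-y_i\in P_i,\qquad\langle y_i,u\rangle\ge1\quad\text{for all }i.$$
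We use only the following finite list of schemes.

(a) Let $W$ be one of the chosen self-repairing polytopes and $q$ a vertex of $W$. Take the $y_i$ from (2.3), and a sufficiently long $u$ such that $q$ is the only minimizer of $\langle\cdot,u\rangle$ on $W$.

(b) Let $\kappa(z)\ge1$, put $Z=\sum_i[-v_i,v_i]$, and let $q'$ be a vertex of $Z$. Choose $y_i\in\{v_i,-v_i\}$ with $q'+y_i\in Z$, and a sufficiently long $u$ such that $q'$ is the only minimizer of $\langle\cdot,u\rangle$ on $Z$. The scheme is $(z,u,y_1,\dots,y_m)$.

We also fix a lattice $\Lambda=\nu^{-1}\mathbf Z^d$. The integer $\nu$ is chosen so that $\pm e_l/\nu\in L$ for all $l$, and so that $\Lambda$ contains the vertices of $L$ and of the chosen $W$, and all the vectors $v_i$, $y_i$, $\phi_i(e_l)$ above.

The last lemma of this section will show that one scheme suffices in any small part of a polytope.

LEMMA 2.4. *For every polytope $W$ there is a $\delta\in(0,1)$ such that each subset of $W$ of diameter at most $\delta$ lies in $\delta q+(1-\delta)W$ for some vertex $q$.*

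PROOF. Describe $W$ by finitely many affine inequalities $g_j\ge0$. Then $x\in\delta q+(1-\delta)W$ means that $g_j(x)\ge\delta g_j(q)$ for all $j$, a condition which weakens as $\delta$ decreases. Given $x\in W$, let $q$ be a vertex of the smallest face containing $x$. Then $g_j(q)=0$ whenever $g_j(x)=0$. So, for small $\delta$, the condition holds on a neighborhood of $x$ in $W$. Take a finite subcover and its Lebesgue number. $\square$

**3. Lagging corners in Cases 2 and 3.** Let $p<1$ and $k=\kappa(z)<\infty$. By Lemma 2.1 there is an $i$ with $\dim F_i=k$ and $F_i\cap L=\{z\}$. Choose $u$ such that $\langle\cdot,u\rangle\le1$ on $P_i$, with equality exactly on $F_i$. Define the *level* of $x\in A_t$ to be $t+M-\langle x,u\rangle$, which is nonnegative by (2.2). If $\ell_t$ is the smallest level in $A_t$, then
$$D_t(z)\ge(\ell_t-M)/|u|.\tag{3.1}$$

Each $x\in A_t$, $t\ge1$, has a *parent* $x-v\in A_{t-1}$ with $v\in V_i$, where we take $v=0$ if $\xi_{x,t}=0$. The level of $x$ exceeds that of its parent by $1-\langle v,u\rangle$. This is zero if $v\in F_i$, and at least some constant $\alpha>0$ otherwise. As $0\notin F_i$, a step which keeps the level requires a successful coin.

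PROOF OF THEOREM 1 IN CASE 3. Here $F_i=\{z\}$. Suppose that $\ell_t\le\alpha\varepsilon t$. Tracing parents gives a path of $t$ steps in $V_i$, starting in $A_0$, of which at most $\varepsilon t$ differ from $z$. Every step equal to $z$ ends at a successful coin. Hence
$$\mathbf P(\ell_t\le\alpha\varepsilon t)\le|A_0|\,p^{(1-\varepsilon)t}\sum_{j\le\varepsilon t}\binom tj|V_i|^j.$$
For small $\varepsilon$ this decays exponentially. Apply Borel–Cantelli and (3.1). $\square$

The next argument adapts the removal of successive layers in Section 5 of [8].

PROOF OF THE LOWER BOUND IN THEOREM 2(2). Fix $h\ge1$, and describe $x\in A_t$ by its relative position $y=x-(t+M)z\in\Lambda$. Its level is $-\langle y,u\rangle$. By (2.2), $y$ lies in the cone generated by $L-z$. On this cone $-\langle y,u\rangle\ge c|y|$, since $z$ is the only maximizer of $\langle\cdot,u\rangle$ on $L$. Thus occupied sites of level at most $h$ have relative positions in
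$$Y=\{y\in\Lambda:|y|\le Ch,\ 0\le-\langle y,u\rangle\le h\}.$$

Partition $Y$ into *slices* by the cosets of $\mathrm{span}(F_i-z)$. There are at most $Ch^d$ slices, each has at most $Ch^k$ points, and the level is constant on each. List the slices in order of nondecreasing level.

The parent of a site in a slice lies in the same slice or an earlier one. So the index of the first occupied slice (infinite if there is none) never decreases. It increases if, at the next step, the coins fail at all sites whose relative position is in that slice. Given the past, this has probability at least $(1-p)^{Ch^k}$. Therefore
$$\mathbf P(\ell_t\le h)\le\mathbf P\bigl(\mathrm{Bin}(t,(1-p)^{Ch^k})\le Ch^d\bigr).$$
Take $h=c(\log t)^{1/k}$ with $c$ small. The binomial variable then has mean at least $\sqrt t$, and the bound is summable in $t$. Borel–Cantelli and (3.1) finish the proof. $\square$

**4. Erosion of holes in bounded regions.** We first replace the sets $V_i$ by their convex hulls. Put $Q=[-1,1]^d+d(P_1+\dots+P_m)$, and define
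$$B_t=\{x\in\Lambda:(x+Q)\cap\mathbf Z^d\subset A_t\},$$
$$\mathcal E_t=\{x\in\Lambda:\xi_{a,t}=0\text{ for some }a\in(x+Q)\cap\mathbf Z^d\},$$
$$\hat{\mathcal T}(B)=\Lambda\cap\bigcap_i(B+P_i).$$
The sets $B_t$ increase, $B_t\cap\mathbf Z^d\subset A_t$, and every point of $B_t$ is within $\sqrt d$ of $A_t$. Let $\mathcal F_t$ be generated by the coins up to time $t$. Times such as $Cn$ are rounded up to integers.

LEMMA 4.1. *For $t\ge1$, $B_t\supset\hat{\mathcal T}(B_{t-1})\setminus\mathcal E_t$.*

PROOF. By Carathéodory's theorem, a point of $(d+1)P_i$ is a nonnegative combination of at most $d+1$ points of $V_i$, with coefficients summing to $d+1$. One coefficient is at least 1. This gives the classical identity $dP_i+P_i=dP_i+V_i$, and hence $Q+P_i=Q+V_i$.

Let $x\in\hat{\mathcal T}(B_{t-1})\setminus\mathcal E_t$ and $a\in(x+Q)\cap\mathbf Z^d$. For each $i$ there is a $b\in B_{t-1}$ with $a\in b+Q+P_i=b+Q+V_i$, so $a\in A_{t-1}+V_i$. Thus $a\in\mathcal T(A_{t-1})$. Since $\xi_{a,t}=1$, we get $a\in A_t$. $\square$

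The following crude bound corresponds to Lemma 2.1 of [8].

LEMMA 4.2. *We have $\mathbf P(0\notin B_n)\le Ce^{-cn}$. Moreover, for each $a>0$ there is a $C$ such that, for all $s\ge0$, $n\ge1$ and balls $U$ of radius $an$,*
$$\mathbf P(U\cap\Lambda\not\subset B_{s+Cn}\mid\mathcal F_s)\le Ce^{-n}\quad\text{on }\{B_s\cap U\ne\varnothing\}.$$

PROOF. Choose $t_0\ge1$ with $Q\cap\mathbf Z^d\subset\mathcal T^{t_0}(A_0)$. The origin enters $B_t$ once all coins on the finite set $\mathcal T^{t_0}(A_0)$ have succeeded for $t_0$ consecutive steps. This proves the first claim.

For the second, join a point of $B_s\cap U$ to a given point of $U\cap\Lambda$ by $O(n)$ steps of the form $\pm e_l/\nu$. These steps lie in $L$. By Lemma 4.1, at each time $B_t$ advances along the path with conditional probability bounded away from zero. For large $C$, a binomial estimate shows that the end is reached in time $Cn$, except with probability $e^{-2n}$. Sum over the endpoints. $\square$

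Next comes the combinatorial core. It is a version, with two poles, of Toom's argument [13], and follows the idea of the explanation trees of [1, 5] and the Toom cycles of [11]. We give a proof because we need the set to pass through two prescribed vertices. Connectedness ignores orientation, and a *sink* is a vertex with no outgoing arrow.

LEMMA 4.3. *Let $G$ be a finite connected directed graph without directed cycles. Let $f$ be a function on its vertices which changes by at most $C_0$ along each arrow. Suppose that each vertex $a$ other than a sink has arrows to vertices $a^+$ and $a^-$ with*
$$f(a^+)\ge f(a)+1,\qquad f(a^-)\le f(a)-1.$$
*Then any two vertices lie in a connected set $\gamma$ with $|\gamma|\le C_1s(\gamma)$. Here $C_1=2C_0+2$, and $s(\gamma)$ is the number of sinks of $G$ in $\gamma$.*

PROOF. We show by induction on $|G|$ that, for every ordered pair $a,b$, there is a connected $\gamma\ni a,b$ with
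$$|\gamma|+f(b)-f(a)\le C_1(s(\gamma)-1)+1.\tag{4.1}$$
The lemma follows by ordering the pair so that $f(b)\ge f(a)$.

The case $|G|=1$ is clear. Otherwise choose a vertex $o$ with no incoming arrow. It is not a sink. Each component of $G-o$ satisfies the hypotheses, and its sinks are sinks of $G$. Put $a'=a^-$ if $a=o$, and $a'=a$ otherwise. Put $b'=b^+$ if $b=o$, and $b'=b$ otherwise. Then
$$f(b')-f(a')\ge f(b)-f(a)+\mathbf 1_{\{o\in\{a,b\}\}}.$$
If $a'$ and $b'$ lie in one component, take the set given by induction and add $o$ if $o\in\{a,b\}$. This proves (4.1).

If they lie in different components, choose neighbors $a''$ and $b''$ of $o$ in the respective components. Induction gives disjoint sets $\gamma_1$ for the pair $a',a''$ and $\gamma_2$ for the pair $b'',b'$. Let $\gamma=\gamma_1\cup\gamma_2\cup\{o\}$. Adding the two inequalities and using $f(b'')-f(a'')\le2C_0$, we get
$$|\gamma|+f(b')-f(a')\le C_1(s(\gamma)-2)+3+2C_0=C_1(s(\gamma)-1)+1.\qquad\square$$

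Make $\Lambda\times\mathbf Z$ into a graph by joining $(x,t)$ to $(y,t-1)$ when $x-y\in\bigcup_iP_i$. To a scheme attach the function
$$f(x,t)=2\langle x-tq,u\rangle+t.$$
Let $C_0$ bound the change of $f$ along an edge for all schemes on our list, and let $C_1=2C_0+2$. Put
$$\mathcal E_t^+=\mathcal E_t\cup\Bigl(\Lambda\cap\bigcup_i(\mathcal E_{t-1}+P_i)\Bigr).$$
A finite connected set $\gamma\subset\Lambda\times\mathbf Z$ is *heavy* if at least $|\gamma|/(2C_1)$ of its points $(x,t)$ have $x\in\mathcal E_t^+$.

LEMMA 4.4. *There is a $p_0<1$ such that, for $p>p_0$ and $n\ge1$, a given point lies in a heavy set of size at least $n$ with probability at most $e^{-n}$.*

PROOF. In this proof the constants depend only on $\mathcal T$. There are at most $C^N$ connected sets of size $N$ through the point, and each has $2^N$ subsets. The event $x\in\mathcal E_t^+$ has probability at most $C(1-p)$ and depends on coins within a bounded distance of $(x,t)$. Among $N/(2C_1)$ such events, at least $cN$ use disjoint sets of coins. So a heavy set of size $N$ has probability at most $(2C)^N(C(1-p))^{cN}$, which is below $e^{-2N}$ for $p$ near 1. Sum over $N\ge n$. $\square$

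This is the $p_0$ of Theorems 1 and 2. We assume $p>p_0$ until the end of Section 6.

Take a starting time $s$, finite regions $R_t\subset\Lambda$, and sets of *faults* $\mathcal E_t'\subset\mathcal E_t^+$. They define the *restricted process*
$$\eta_s=R_s,\qquad\eta_t=\bigl(R_t\cap\hat{\mathcal T}(\eta_{t-1})\bigr)\setminus\mathcal E_t'\quad(t>s).$$
Unless stated otherwise, $\mathcal E_t'=\mathcal E_t$. In that case Lemma 4.1 shows that the inclusion $\eta_t\subset B_t$, once true, remains true.

Call $(x,t)$ *vacant* if $x\in R_t\setminus\eta_t$. If such a point is not a fault, there is a smallest $i$ with $(x-P_i)\cap\eta_{t-1}=\varnothing$. Draw arrows from $(x,t)$ to all $(y,t-1)$ with $y\in(x-P_i)\cap R_{t-1}$. These points are also vacant. No arrows leave a fault.

The *descendants* of a vacant point are the points reachable from it along arrows, itself included. Its *age* is the length of the longest directed path leaving it. It is *tame* if there is a scheme on our list such that all its descendants $(x,t)$ satisfy
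$$x-q\in R_{t-1}\quad\text{and}\quad x-q+y_i\in R_{t-1}\ \text{ for all }i.\tag{4.2}$$

LEMMA 4.5. (1) *A tame vacant point of age $h$ lies in a heavy set of size at least $h+1$.*

(2) *Let $a_0,\dots,a_n$ be a path in $\Lambda\times\mathbf Z$ along which time decreases. If all its points are vacant and tame, then $a_0$ lies in a heavy set of size at least $n+1$.*

PROOF. Let $G$ be the graph of descendants of the point in (1). By (4.2), a vertex $(x,t)$ which is not a fault has arrows to $(x-q,t-1)$ and, for some $i$, to $(x-q+y_i,t-1)$. The first arrow lowers $f$ by 1, and the second raises it by at least 1. So Lemma 4.3 applies, and the sinks are faults. Apply it to the two ends of a longest path from the given point. We obtain a connected set $\gamma$ of descendants with $|\gamma|\ge h+1$ and at least $|\gamma|/C_1$ faults. This proves (1).

For (2), let $\gamma_1$ be this set for $a_0$, and let $h_1$ be the age of $a_0$. Let $\gamma_2$ be the set for $a_{h_1+1}$, and continue in this way until the index exceeds $n$. The sets $\gamma_j$ occupy disjoint time intervals, and $\sum_j|\gamma_j|\ge n+1$. Their union with the path is connected, has at most $2\sum_j|\gamma_j|$ points, and contains at least $\sum_j|\gamma_j|/C_1$ faults. $\square$

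**5. Exact stability in Cases 1 and 2.** We apply Lemma 4.5 to two kinds of regions. The first kind expands linearly.

PROPOSITION 5.1. *Let $W$ be one of the self-repairing polytopes fixed in Section 2. Then $\mathbf P(\mathrm{dist}(x,A_t)>n)\le Ce^{-cn}$ for all $t$, $n$ and $x\in tW$.*

PROOF. It suffices to prove the bound for large $n$, with the distance $n$ replaced by $Cn$. By Lemma 4.2 there is a time $s\le Cn$ such that $nW\cap\Lambda\subset B_{s+n}$, except with probability $Ce^{-cn}$. Shift the clock of the coins by $s$, and let $\eta_t$, $t\ge n$, be the restricted process in the regions $R_t=tW\cap\Lambda$. Outside the exceptional event, $\eta_t\subset B_{s+t}$ for all $t\ge n$.

We claim that, for a small constant $\beta>0$, every vacant $(x,t)$ of age at most $\beta t$ is tame. Its descendants $(x',t')$ satisfy $|x'/t'-x/t|\le C\beta$. If $\beta$ is small and $\delta n\ge2$, Lemma 2.4 gives a single vertex $q$ of $W$ such that all of them satisfy
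$$x'\in t'\bigl(\delta q+(1-\delta)W\bigr)\subset2q+(t'-2)W.$$
Since $q$ and $q+y_i$ lie in $W$, (4.2) holds for scheme (a) at $q$. This proves the claim.

Suppose that some vacant $(x,t)$ has age greater than $\beta t-1$, and take one with $t$ minimal. By minimality its age is at most $\beta t$. It is therefore tame, and lies in a heavy set of size at least $\beta t$. By Lemma 4.4 this has probability at most
$$\sum_{t\ge n}Ct^de^{-\beta t}\le Ce^{-cn}.$$
Outside this event all vacant points are tame.

Now let $x\in tW$. If $t<s+2n$, then $x$ is within $Cn$ of $A_0$. Otherwise put $t_0=t-s-n\ge n$. Write $x$ as a nonnegative combination of the vertices of $W$ with total weight $t$, and lower the weights to nonnegative integers with total $t_0$. This gives a point $x_0\in R_{t_0}$ within $Cn$ of $x$. Fix a vertex $q$ of $W$. The path $(x_0+jq,t_0+j)$, $0\le j\le n$, stays in the regions. By Lemmas 4.5(2) and 4.4, it is entirely vacant with probability at most $Ce^{-cn}$. So, except with probability $Ce^{-cn}$, $B_t$ contains one of the points $x_0+jq$. $\square$

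The second kind of region is a tube of fixed width. Let $z$ be a corner with $\kappa(z)\ge1$, and let $Z=\sum_i[-v_i,v_i]$. For an integer $\tau\ge2$ and $x\in\Lambda$, put
$$R_t^x=\Lambda\cap(x+tz+C_2\tau Z).$$

We choose the constant $C_2$ so that, in a restricted process in these regions, *every vacant point of age at most $2\tau$ is tame*. To see that this is possible, note that the relative positions $x'-x-t'z$ of its descendants $(x',t')$ form a subset of $C_2\tau Z$ of diameter at most $4\tau\max_i\mathrm{diam}\,P_i$. For large $C_2$, Lemma 2.4 places this set in
$$C_2\tau\bigl(\delta q'+(1-\delta)Z\bigr)\subset q'+(C_2\tau-1)Z$$
for some vertex $q'$ of $Z$. As $q'+y_i\in Z$, (4.2) holds for scheme (b) at $q'$.

Let $\eta^x_{s,t}$ be the state at time $t$ of the restricted process in $R^x$ started at time $s$. Say that $x$ is *alive at stage $r$* if
$$\eta^x_{(r-1)\tau,r\tau}\subset B_{r\tau}.$$
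This holds in particular if $R^x_{r\tau}\subset B_{r\tau}$.

Given $x$ and $r$, let $\zeta$ be the restricted process in $R^x$ started at time $(r-2)\tau+1$, with faults $\mathcal E_t^+$ for $t\le(r-1)\tau+1$ and faults $\mathcal E_t$ afterwards. Call $(x,r)$ a *breakdown* if $\eta^x_{(r-1)\tau,r\tau}$ is empty, or if $\zeta$ has a vacant point of age at least $\tau-1$ at time $r\tau$.

The next lemma says that the tubes obey the rule $\hat{\mathcal T}$, seen from a frame moving with velocity $z$, with an exponentially small error rate.

LEMMA 5.2. (1) *The event that $(x,r)$ is a breakdown has probability at most $Ce^{-\tau/2}$. It depends only on coins $\xi_{a,t}$ with $(r-2)\tau<t\le r\tau$ and $\mathrm{dist}(a,x+tz+C_2\tau Z)\le C$.*

(2) *Suppose that $(x,r)$ is not a breakdown. Suppose also that for each $i$ there is a $b_i\in\Lambda$ such that $z+b_i\in P_i$ and $x-b_i$ is alive at stage $r-1$. Then $x$ is alive at stage $r$, and $B_{r\tau}$ meets $R^x_{r\tau}$.*

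PROOF. The statement about dependence is clear from the definitions. Up to time $r\tau$, all vacant points of $\zeta$ have age at most $2\tau$ and so are tame. By Lemmas 4.5(1) and 4.4, the second kind of breakdown has probability at most $C\tau^de^{-\tau}$. If $\eta^x_{(r-1)\tau,r\tau}$ is empty, that process stays empty. The points $(x+tz,t)$, $r\tau\le t\le(r+1)\tau$, are then vacant and tame. By Lemmas 4.5(2) and 4.4, this has probability at most $e^{-\tau}$. This proves (1).

For (2), put $s=(r-1)\tau$. We have $R_t^{x-b_i}+z+b_i=R^x_{t+1}$ and $\mathcal E_t+z+b_i\subset\mathcal E^+_{t+1}$. Induction on $t$ therefore gives
$$\zeta_{t+1}\subset\eta^{x-b_i}_{s-\tau,t}+z+b_i,\qquad s-\tau\le t\le s.$$
Since $x-b_i$ is alive at stage $r-1$, it follows that $\zeta_{s+1}\subset B_s+P_i$ for every $i$. Also $\zeta_{s+1}$ misses $\mathcal E_{s+1}$. Lemma 4.1 gives $\zeta_{s+1}\subset B_{s+1}$, and then $\zeta_{r\tau}\subset B_{r\tau}$.

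Consider a vacant point of $\zeta$ at time $r\tau$. Its age is at most $\tau-2$, so its descendants all have times at least $s+2$, when the faults of $\zeta$ are $\mathcal E_t$. By induction on time, they are all vacant in $\eta^x_{s,\cdot}$ as well. Indeed, each descendant $(x',t)$ either is a fault or has arrows to all of $(x'-P_i)\cap R^x_{t-1}$ for some $i$. Hence
$$\varnothing\ne\eta^x_{s,r\tau}\subset\zeta_{r\tau}\subset B_{r\tau}.\qquad\square$$

PROOF OF THEOREM 1 IN CASES 1 AND 2. In Case 1, (S2) is Proposition 5.1 with $W=L$. The failure of tightness in Case 2 was proved in Section 3. Since (S3) and (2.2) imply (S1), it remains to prove (S3).

We claim that for every corner $z$, every $y\in\Lambda$, and all $s,t\ge0$ and $\tau\ge2$,
$$\mathbf P(y+tz\notin B_{s+t+C\tau}\mid\mathcal F_s)\le C(t+1)e^{-\tau/2}\quad\text{on }\{y\in B_s\}.\tag{5.1}$$
By Lemma 4.2, there is an integer $r_0$ with $s+2\tau\le r_0\tau\le s+C\tau$ such that $\Lambda\cap(y+C_2\tau Z)\subset B_{r_0\tau}$, except with conditional probability $Ce^{-\tau}$. Then $x=y-r_0\tau z$ is alive at stage $r_0$.

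Let $r_1=r_0+\lceil t/\tau\rceil$. Breakdowns $(x,r)$ with $r_0<r\le r_1$ are independent of $\mathcal F_s$, and the probability that one occurs is at most $C(t+1)e^{-\tau/2}$. If none occurs, Lemma 5.2(2) with all $b_i=0$ shows that $B_{r_1\tau}$ has a point within $C\tau$ of $y+tz$. A second use of Lemma 4.2 proves (5.1).

Every $x\in tL\cap\mathbf Z^d$ is within a bounded distance of a sum $\sum_zt_zz$ over the corners, with integers $t_z\ge0$ of total at most $t$. Use Lemma 4.2 to reach the origin, then (5.1) once for each corner, and then Lemma 4.2 to reach $x$. This gives
$$\mathbf P(x\notin A_{t+C\tau})\le C(t+1)e^{-c\tau}.$$
Let $\tau$ be a large multiple of $\log t$ and sum over $x$ and $t$. Almost surely $tL\cap\mathbf Z^d\subset A_{t+C\log t}$ for all large $t$, which gives (S3). $\square$

**6. Proof of Theorem 2.** Part (1) follows from Lemma 2.3 and Proposition 5.1, and the lower bound in (2) was proved in Section 3. For the upper bound, fix $z$ with $1\le k=\kappa(z)\le d-1$, and use the notation of Lemma 2.2. We run many narrow tubes at once and let them repair each other.

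Let $n$ be large. Choose a positive integer $N\le Cn^k$ such that $n^{k-1}|\langle\lambda,\psi v_j\rangle|\le N$ for all $\lambda\in[-n,n]^k$ and $j\in J$. The tubes will be indexed by
$$\Omega=\prod_{i\in I}\{-n,\dots,n\}^k\times\prod_{j\in J}\{-N,\dots,N\}.$$
For $\omega\in\Omega$, put
$$\Psi(\omega)=\sum_{i\in I}\omega_i+\sum_{j\in J}\omega_j\psi v_j\in\mathbf R^k.$$
For $1\le i\le m$, the *$i$-neighbors* of $\omega$ are the points of $\Omega$ obtained by changing $\omega_i$ by a unit lattice step. Call $H\subset\Omega$ *stuck* if for each $\omega\in H$ there is an $i$ such that all $i$-neighbors of $\omega$ belong to $H$.

LEMMA 6.1. *Every nonempty stuck set $H$ satisfies $|\Psi(H)|\ge cn^k$.*

PROOF. Let
$$g(\omega)=\sum_{i\in I}|\omega_i|^2+n^{1-k}\sum_{j\in J}\omega_j^2.$$
For each value of $\Psi$ on $H$, select one point which minimizes $g$ among the points of $H$ with that value. The selected points form a set $H_0$ with $|H_0|=|\Psi(H)|$.

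Fix $\lambda\in[-n,n]^k$. The minimum of $g-2\langle\lambda,\Psi\rangle$ over $H$ is attained at some $\omega\in H_0$. Up to a term which depends only on $\lambda$, this function equals
$$\sum_{i\in I}|\omega_i-\lambda|^2+n^{1-k}\sum_{j\in J}\bigl(\omega_j-n^{k-1}\langle\lambda,\psi v_j\rangle\bigr)^2.$$
As $H$ is stuck, there is a component of $\omega$ in which no unit step within $\Omega$ lowers this sum. Hence either
$$\|\omega_i-\lambda\|_\infty\le\tfrac12\ \text{ for some }i\in I,\qquad\text{or}\qquad|\omega_j-n^{k-1}\langle\lambda,\psi v_j\rangle|\le\tfrac12\ \text{ for some }j\in J.$$
For fixed $\omega$, a condition of the first type confines $\lambda$ to a unit cube. One of the second type confines it to a slab of width at most $Cn^{1-k}$, because $\psi v_j\ne0$. So each $\omega\in H_0$ accounts for a subset of $[-n,n]^k$ of bounded volume, and $(2n)^k\le C|H_0|$. $\square$

PROOF OF THE UPPER BOUND IN THEOREM 2(2). Let $b=\dim\psi(Z)$, so that $1\le b\le k$. Under the additional hypothesis of the theorem, Lemma 2.1 gives $J=\varnothing$. Then $\psi v_i=e_1$ for all $i$, and $b=1$.

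We will show that, for a suitable $c>0$ and
$$t_n=\exp\bigl(cn^k/(\log n)^{b-1}\bigr),$$
the event
$$D_t(z)\le Cn\quad\text{for all }t\le t_n\tag{6.1}$$
fails with probability summable in $n$. This suffices: apply Borel–Cantelli, and take $n$ to be a large multiple of $(\log t)^{1/k}(\log\log t)^{(b-1)/k}$.

Let $S=\lfloor cn^k\rfloor$, with $c\le1$ from Lemma 6.1, and let $\Theta=S(|\Omega|+1)$. The numbers $N$, $|\Omega|$ and $\Theta$ are bounded by powers of $n$. Use the tubes of Section 5 with $\tau=\lceil C_3\log n\rceil$, where $C_3$ is large. For an integer $r_0$ to be chosen shortly, place tube $\omega$ at
$$\Phi(\omega)=-r_0\tau z+\sum_{i\in I}\phi_i(\omega_i)+\sum_{j\in J}(\omega_j+N)v_j.$$
Note that $\psi\Phi-\Psi$ is constant. Define
$$\Omega_0=\{\omega\in\Omega:\omega_j=-N\text{ for all }j\in J\},$$
$$H_r=\{\omega\in\Omega:\Phi(\omega)\text{ is not alive at stage }r\},$$
$$X_r=\{\Psi(\omega):\omega\in\Omega,\ (\Phi(\omega),r)\text{ is a breakdown}\}.$$
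Call stage $r$ *quiet* if $X_r=\varnothing$. We require three events:

(E1) $H_{r_0}\cap\Omega_0=\varnothing$.

(E2) The stages $r_0<r\le r_1$ are quiet, where $r_1=r_0+2mN$.

(E3) $|X_{r+1}|+\dots+|X_{r+\Theta}|<S$ for every $1\le r\le t_n$.

We first estimate their probabilities. For $\omega\in\Omega_0$, the set $R^{\Phi(\omega)}_{r_0\tau}$ does not depend on $r_0$ and lies within $Cn$ of the origin. By Lemma 4.2, we can choose $r_0$ with $r_0\tau\le Cn$ so that (E1) fails with probability at most $Ce^{-cn}$. By Lemma 5.2(1), (E2) fails with probability at most $CN|\Omega|e^{-\tau/2}\le n^{-2}$.

For (E3), consider the events $\{\sigma\in X_r\}$, with $\sigma\in\Psi(\Omega)$ and $r$ in a given interval of $\Theta$ stages. Their probabilities sum to at most $C\Theta|\Omega|e^{-\tau/2}\le e^{-\tau/4}$. By Lemma 5.2(1), the events for $(\sigma,r)$ and $(\sigma',r')$ use disjoint sets of coins, unless $|r-r'|\le1$ and $\sigma-\sigma'$ is within a bounded distance of $2C_2\tau\psi(Z)$. The points $\sigma$ belong to $\psi(\Lambda)$, which is a lattice because $\psi$ is rational. So each event shares coins with at most $\Delta=C\tau^b$ of the events, itself included.

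If $S$ of the events occur, then $\lceil S/\Delta\rceil$ events with disjoint sets of coins occur. By independence and a union bound, this has probability at most
$$e^{-\tau S/(4\Delta)}\le t_n^{-2},$$
provided the constant in $t_n$ is small. Thus (E3) fails with probability at most $1/t_n$. All three bounds are summable.

It remains to deduce (6.1) from (E1)–(E3). For $\omega\in\Omega_0$, the set $R^{\Phi(\omega)}_{r\tau}$ lies within $Cn$ of $r\tau z$. Since $A_t$ increases, and the bound in (6.1) is trivial for $t\le(r_0+1)\tau$, it is enough to prove the following for $r_0<r\le t_n$:
$$\text{some }\omega\in\Omega_0\text{ satisfies }\omega\notin H_r\text{ and }\Psi(\omega)\notin X_r.\tag{6.2}$$
Indeed, such a tube is alive and has no breakdown, so it meets $B_{r\tau}$.

In a quiet stage, a living tube stays alive, by Lemma 5.2(2) with all $b_i=0$. It also brings to life the tube obtained by raising one $\omega_j$, $j\in J$, by 1. For this take all $b_i=v_j$, which is allowed because $z+v_j\in L$. Hence (E1) and (E2) give (6.2) for $r\le r_1$, and also $H_{r_1}=\varnothing$.

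If $\omega'$ is an $i$-neighbor of $\omega$, then $z+\Phi(\omega)-\Phi(\omega')\in P_i$ by Lemma 2.2. Suppose that $\omega\in H_r$ and $\Psi(\omega)\notin X_r$. Lemma 5.2(2) then shows that $\omega\in H_{r-1}$ and that, for some $i$, all $i$-neighbors of $\omega$ lie in $H_{r-1}$. This has two consequences:

(i) $\Psi(H_r)\subset\Psi(H_{r-1})\cup X_r$.

(ii) If stage $r$ is quiet, then $H_r\subset H_{r-1}$, with equality only if $H_{r-1}$ is stuck.

Now suppose that $H_r=\varnothing$ for some $r_1\le r\le t_n$. By (i) and (E3),
$$|\Psi(H_{r'})\cup X_{r'}|<S\qquad\text{for }r<r'\le r+\Theta.$$
As $I\ne\varnothing$, we have $|\Psi(\Omega_0)|\ge(2n+1)^k>S$, so (6.2) holds at all these stages. Moreover, by Lemma 6.1, none of these sets $H_{r'}$ is both nonempty and stuck. Fewer than $S$ of the $\Theta$ stages fail to be quiet, so there are $|\Omega|$ consecutive quiet ones. By (ii), $H_{r'}$ is empty at the end of that run. Starting from $r_1$ and repeating this argument proves (6.2) for all $r_0<r\le t_n$. $\square$

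**7. Threshold growth and other examples.**

PROOF OF COROLLARY 1.1. Put $\mathcal M=-\mathcal N$. Reflection does not change the set of depths, so we compute them in $\mathcal M$. The sets $V_i$ are obtained by deleting $\theta-1$ nonzero sites from $\mathcal M$. Since $w(u)>0$, it is the $\theta$th largest of the numbers $\langle v,u\rangle$, $v\in\mathcal M$. Hence $L$ is the set of points of depth at least $\theta$.

Suppose that a vertex $x$ of some $P_i$ lies in $L$. Then $x\in\mathcal M$, and some closed half-space meets $V_i$ only at $x$. This half-space contains at most $\theta$ sites of $\mathcal M$, so $x$ has depth exactly $\theta$.

Conversely, let $x\in\mathcal M$ have depth $\theta$, attained by the half-space $\{\langle\cdot,u\rangle\ge\langle x,u\rangle\}$. No other site lies on its boundary, since otherwise a small tilt about $x$ would lower the count. Also $\langle x,u\rangle=w(u)>0$, so the other $\theta-1$ sites in the half-space are nonzero. Deleting them gives a $P_i$ with vertex $x\in L$. Now apply Lemma 2.1 and Theorem 1. $\square$

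EXAMPLE 1 (Moore neighborhood). Let $\mathcal N=\{-1,0,1\}^d$. A hyperplane through the origin contains at most $3^{d-1}$ sites, with equality for coordinate hyperplanes, so the supercritical thresholds are $1\le\theta\le3^{d-1}$. A site with $j$ zero coordinates is the center of a face containing $3^j$ sites. Its depth is at least $(3^j+1)/2$ by the symmetry of that face, and a small generic tilt of a supporting hyperplane attains this value. Thus exactly $d$ of the $3^{d-1}$ thresholds lack exact stability, namely
$$\theta=(3^j+1)/2,\qquad0\le j\le d-1.$$
For $d=3$ the exactly stable thresholds are $3,4,6,7,8,9$.

EXAMPLE 2 (Line segments in Case 1). Take $d=3$ and $\theta=3$ in Example 1. By symmetry it is enough to consider $u=(u_1,u_2,u_3)$ with $u_1\ge u_2\ge u_3\ge0$, where
$$w(u)=u_1+\max(u_2-u_3,u_3).$$
This function is linear on the two cones spanned by $e_1$, $(2,2,1)$, and one of $(1,1,0)$, $(1,1,1)$. Its values at these four vectors are $1,3,2,2$. Averaging symmetric images of the inequality $2x_1+2x_2+x_3\le3$ gives $h_L(1,1,0)\le3/2$ and $h_L(1,1,1)\le9/5$. By convexity, $h_L<w$ off the common face $u_2=2u_3$ of the two cones.

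The points $(1,\frac12,0)$ and $(1,\frac13,\frac13)$ belong to $L$, and both have inner product $w(u)$ with every $u$ in that face. So $\partial K'$ consists of the segment from $e_1$ to $(2,2,1)/3$ and its symmetric images, and no point of $\partial K'$ has a unique maximizer on $L$. This rule is in Case 1.

EXAMPLE 3 (All exponents occur). Fix $1\le k\le d-1$ and let $z=(1,\dots,1)$. Define a rule by (2.1), using the $d+1$ sets
$$V_l=\{x\in\mathbf Z^d:\|x\|_\infty\le2,\ |x_l|\le1\},\qquad1\le l\le d,$$
$$V_0=\{x\in\mathbf Z^d:\|x\|_\infty\le2,\ |\langle x,z\rangle|\le d-1\}\cup\{\pm z\}\cup\{\pm z\pm(e_l-e_{l+1}):1\le l\le k\},$$
with all choices of signs. Then $L=[-1,1]^d$. At every corner, $F_1,\dots,F_d$ have dimension $d-1$ and meet $L$ in facets. A corner $z'\ne\pm z$ is interior to $P_0$, because all the points $z'\pm e_l$ lie in $V_0$. Hence $\kappa(z')=\infty$. At $\pm z$, the face $F_0$ has dimension $k$ and meets $L$ in one point, so $\kappa(\pm z)=k$.

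The rule is therefore exactly stable, and by Lemma 2.1 the additional hypothesis of Theorem 2(2) holds. For $p_0<p<1$, almost surely,
$$c(\log t)^{1/k}\le D_t(z)\le C(\log t)^{1/k}\quad\text{for all large }t.$$

**8. Final remarks.**

REMARK 1 (Other perturbations). In a general $p$-perturbation [8], the sites which $\mathcal T$ would add are added independently, with probabilities which are at least $p$ and may depend on the neighborhood. Such a process can be coupled to lie between $A_t$ and $\mathcal T^t(A_0)$. So (S1)–(S3) and the upper bounds of Theorem 2 carry over, under the same conditions.

REMARK 2 (What remains open). In Case 3 we show that $L$ is not the limit, and make no claim about the shape which replaces it. Theorem 2 determines the exponent of the lag at every corner with $1\le\kappa(z)<\infty$. It gives the order up to constants when $J=\varnothing$, which includes every corner with $\kappa(z)=1$. Otherwise a power of $\log\log t$ separates the two bounds. The loss arises because tubes which are wide in the directions $v_j$, $j\in J$, overlap, so that our estimate lets one cluster of failed coins spoil many of them. We expect that this is an artifact of the proof.

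CONJECTURE 8.1. *If $1\le\kappa(z)<\infty$ and $p$ is close enough to 1, then almost surely $D_t(z)=O((\log t)^{1/\kappa(z)})$.*
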